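\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{\!\!}
\newenvironment{pf}[1][Proof]{\noindent{\it #1: }}{\hfill$\Box$\bigskip}
\newcommand{\heading}[1]{\bigskip\bigskip\noindent{\sc #1}\par\nopagebreak\medskip\noindent}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Hb}{\overline H_2}
\newcommand{\A}{\mathcal A}
\newcommand{\Rep}{\mathcal R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\begin{document}

\title{On the diffeomorphism groups of elliptic surfaces\\ of arbitrary Euler number}
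\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine for every elliptic surface which isometries of the second homology modulo torsion are induced by orientation preserving diffeomorphisms. This removes both hypotheses, minimality and positive Euler number, from a theorem of L\"onne. The main case is that of Euler number zero. There the answer is an explicit arithmetic group, of symplectic or unitary type, which depends on the monodromy and on the Seifert invariants and usually has infinite index in the stabilizer of the canonical class. It is computed from the action of diffeomorphisms on affine representations of the fundamental group.
\end{abstract}

\heading{Introduction}%
For a closed oriented four-manifold $X$ let $\Hb(X)$ be the second homology modulo torsion and $O(X)$ the orthogonal group of the intersection form. Let $G(X)\subset O(X)$ be the group of isometries induced by orientation preserving diffeomorphisms. On a simply connected manifold all isometries come from homeomorphisms \cite{f}, but $G(X)$ is often much smaller, and it is known exactly for only a few families. Among complex surfaces these include rational and ruled surfaces \cite{wall,fm1,fm2,ll,s}, $K3$ surfaces \cite{d} and certain complete intersections \cite{eo}. For minimal elliptic surfaces of positive Euler number it was found by L\"onne \cite{lo}, building on work of Friedman and Morgan \cite{fm}.

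L\"onne's diffeomorphisms are mostly reflections in embedded spheres. A minimal elliptic surface of Euler number zero and non-negative Kodaira dimension is aspherical, and he left this case open. Apart from the classical case of tori, the closest result we know is Nakashima's set of generators for $G(\Sigma_g\times T^2)$ \cite{n}. Here we treat all elliptic surfaces, K\"ahler or not, with arbitrary monodromy and multiple fibres.

We need some notation for the answer. Let $Y$ be a minimal elliptic surface of non-negative Kodaira dimension, $k$ its canonical class and $f$ the class of a general fibre. Write $O_k$ for the stabilizer of $k$ in $O(Y)$, and $O'_k$ for the subgroup preserving the orientation of maximal positive definite subspaces. If $e(Y)>0$, complex conjugation gives an element $\sigma_*\in G(Y)$ with $\sigma_*k=-k$, see \cite{fm1,lo}.

If $e(Y)=0$, let $\La\cong\Z^2$ be the first homology of a general fibre. The monodromy group $\mu=\langle\z\rangle\subset\SL(\La)$ is cyclic of order $d\in\{1,2,3,4,6\}$. The multiple fibres and the twisting of the fibration are recorded by Seifert invariants $v_1,\dots,v_n\in\La\otimes\Q$, recalled below. Put
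$$
v=\sum_i v_i,\qquad
w=\begin{cases}0&d=1,\\(1-\z)^{-1}v&d>1,\end{cases}\qquad
\La'=\La+\sum_i\Z[\z]\,v_i+\Z[\z]\,w .
$$
Call $A\in\GL(\La)$ {\em admissible} if it normalizes $\mu$ and there are a permutation $\tau$ and elements $\xi_1,\dots,\xi_n\in\mu$ such that
\begin{equation}\label{adm}
\la_i:=\xi_iAv_i-(\det A)\,v_{\tau(i)}\in\La\quad\text{for all }i,
\qquad \sum_i\la_i\in(1-\z)\La .
\end{equation}
Let $\A$ be the set of admissible elements. There is an orthogonal decomposition
$$
\Hb(Y)=N\oplus M,\qquad M=H\otimes\La,
$$
where $H$ is a unimodular symplectic lattice of rank $2p_g$. The summand $N$ is zero if $b_1$ is odd. If $b_1$ is even, it has rank two and contains $f$. For $A$ normalizing $\mu$ let
$$
O_A=\begin{cases}
\{S\otimes A\mid S\in\GL(H)\text{ multiplies the form by }\det A\}&d\le2,\\
\{u\in O(M)\mid u\z=\z^{\det A}u\}&d\ge3 .
\end{cases}
$$
Thus $O_{\id}$ is a symplectic group or a unitary group over $\Z[\z]$, and $O_A$ is a coset of it. Finally, for $t\in M\otimes\R$ let $E_t$ be the Eichler transformation
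$$
E_t(x)=x+(x\cdot f)\,t-(x\cdot t)\,f-\tfrac12(t\cdot t)(x\cdot f)\,f .
$$

\begin{main}
Let $X$ be an elliptic surface of non-negative Kodaira dimension, obtained from its minimal model $Y$ by $r\ge0$ blow-ups, and let $W_r$ be the group of signed permutations of the exceptional classes. Then $G(X)=G(Y)\times W_r$, and $G(Y)$ is\\[.25cm]
\begin{tabular}{lp{7cm}}
$O'_k\cdot\{\sigma_*,\id\}$ & if $e(Y)>0$ and $p_g>0$ {\rm(L\"onne)},\\[.1cm]
$O_k\cdot\{\pm\id\}$ & if $e(Y)>0$ and $p_g=0$ {\rm(L\"onne)},\\[.1cm]
the image of $\SL_4(\Z)$ & if $Y$ is a torus, $\Hb(Y)=\bigwedge^2\Z^4$,\\[.1cm]
$\bigcup_{A\in\A}O_A$ & if $e(Y)=0$ and $b_1$ is odd,\\[.1cm]
$\{E_t\circ(\det A\cdot\id_N\oplus\,u)\}$ & with $t\in H\otimes\La'$, $A\in\A$, $u\in O_A$, if $e(Y)=0$, $b_1$ is even and $Y$ is not a torus.
\end{tabular}\\[.25cm]
If $e(Y)=0$, every isometry induced by an orientation preserving self-homotopy equivalence of $X$ lies in $G(X)$.
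\end{main}

\noindent
Elliptic surfaces of negative Kodaira dimension are covered by known results, which we recall at the end. So $G(X)$ is now determined for all elliptic surfaces.

Two features of L\"onne's theorem fail in Euler number zero. The index of $G(Y)$ in the stabilizer of $\{\pm k\}$ is finite only if $b_2\le2$, or $b_2=6$ and $d\le2$ (Corollary \ref{index}). And there need not be any diffeomorphism reversing $k$ (Corollary \ref{example}).

The first part of the paper supplies the diffeomorphisms. It rests on the known rigidity of Seifert fibrations \cite{cr,ue,fm}, which reduces their construction to that of automorphisms of the fundamental group. The second part contains the main computation. We match the isotropic classes of degree one on the fibre with the affine actions of the fundamental group on $\La\otimes\R$, and we characterize $\La'$ as the smallest translation group of such an action. For $d>1$ the linear part of the action on homology involves the Prym representations studied by Looijenga \cite{loo}. Eichler transformations arising from fibrewise translations appear in \cite{n}, and for simply connected surfaces in \cite{fl}. The third part deals with blow-ups. For positive Euler number this is a short deduction from \cite{lo} and Seiberg--Witten theory.

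As in \cite{lo} we work modulo torsion and do not study the kernel of the representation. Homology and cohomology are identified by Poincar\'e duality. For general facts on elliptic surfaces we refer to \cite{bpv,fm}.

\heading{Fibred diffeomorphisms in Euler number zero}%
In this part and the next, $p:Y\to B$ is a minimal elliptic surface of non-negative Kodaira dimension with $e(Y)=0$, and $Y$ is not a torus.

All singular fibres are multiples of smooth curves and the $j$-invariant is constant. The first homology groups of the regular fibres therefore extend to a local system on $B$, with monodromy $\rho:\pi_1(B)\to\mu$. Give $B$ a cone point of order $m$ under each fibre of multiplicity $m$. By the canonical bundle formula the orbifold Euler characteristic is not positive. Hence $B=P/\Gamma$, where $P$ is the Euclidean or hyperbolic plane and $\Gamma$ is the orbifold fundamental group.

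The normalized pull-back of $Y$ to $P$ is a torus bundle with affine structure group, and it is trivial. So with $V=\La\otimes\R$ and $\pi=\pi_1(Y)$ there is an exact sequence
$$
1\to\La\to\pi\to\Gamma\to1,
$$
and $\pi$ acts on the universal cover $P\times V$ by
$$
x(z,y)=\bigl(xz,\ \rho(x)y+\beta_x(z)\bigr).
$$
Here $\beta_x:P\to V$ is smooth, $\beta_\la=\la$ for $\la\in\La$, and $\rho$ also denotes the conjugation action of $\pi$ on $\La$.

Choose $n\ge1$ disjoint discs $D_i$ inside a disc $D\subset B$, such that every cone point is the centre of one of them. Let $m_i\ge1$ be the multiplicity of the fibre over the centre of $D_i$. We identify the local system over $D$ with $\La$. Let $Y^\circ\to B^\circ$ be the affine torus bundle left after removing the interiors of the $D_i$. Since $B^\circ$ has boundary, this bundle has a section. We fix one and use it as zero section. Over $\partial D_i$ it is a loop $q_i$. The group $\pi_1(p^{-1}D_i)\cong\Z^2$ contains $\La$, and the quotient is cyclic of order $m_i$, generated by $q_i$. So $q_i$ defines a vector $v_i\in\La\otimes\Q$ of order $m_i$ modulo $\La$. These vectors are the {\em Seifert invariants}.

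Let $g$ be the genus of $B$. Put $h=g$ if $d=1$, and $h=g-1$ if $d>1$. The mapping class group of $B$ is transitive on epimorphisms $\pi_1(B)\to\mu$. So there are standard generators $a_1,b_1,\dots,a_h,b_h,a,b$ such that $\rho(a)=\z$ and $\rho$ is trivial on the others. The pair $a,b$ is to be omitted whenever $d=1$. We lift the generators by the section. By van Kampen's theorem, $\pi$ is generated by them, the $q_i$ and $\La$, subject to the action $\rho$ on $\La$ and the relations
\begin{equation}\label{pres}
q_i^{m_i}=m_iv_i\in\La,\qquad q_1\cdots q_n\,[a_1,b_1]\cdots[a_h,b_h]\,[a,b]=1,
\end{equation}
where $[x,y]=xyx^{-1}y^{-1}$. Let $B_1\subset B^\circ$ be the subsurface of genus $h$ with one boundary circle which carries the $a_j,b_j$, and put $H=H_1(B_1)$.

\begin{lemma}\label{char}
The subgroup $\La$ is characteristic in $\pi$.
\end{lemma}

\begin{pf}
A cocompact Fuchsian group has no non-trivial abelian normal subgroup. So in the hyperbolic case $\La$ is the largest abelian normal subgroup of $\pi$.

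In the Euclidean case with $g=0$ we have $d=1$ and $\Gamma$ has trivial centre, so $\La$ is the centre of $\pi$. There remains $\Gamma=\Z^2$. If $d>1$, then $\La$ is the kernel of $\pi\to H_1(\pi;\Q)$. If $d=1$, then $[a_1,b_1]=-v$. This is non-zero because $Y$ is not a torus, and $\La$ is again the centre.
\end{pf}

The next lemma is known \cite{cr,ue,fm}. We include the proof because we use the precise form of the map.

\begin{lemma}\label{rigid}
Let $\varphi$ be an automorphism of $\pi$ and $A=\varphi|_\La$. There is a diffeomorphism $\psi$ of $P$ which is equivariant for the induced automorphism of $\Gamma$. For each such $\psi$ there is a diffeomorphism of $Y$ which induces $\varphi$ and lifts to a map
$$
(z,y)\mapsto\bigl(\psi(z),\,Ay+\theta(z)\bigr).
$$
It preserves the orientation if and only if $\deg\psi=\det A$.
\end{lemma}

\begin{pf}
The existence of $\psi$ is the Dehn--Nielsen theorem for cocompact planar groups \cite{zvc}. Consider all maps $\Phi$ of the displayed form, with $\theta:P\to V$ smooth. As $A\rho(x)A^{-1}=\rho(\varphi x)$, the rule $x*\Phi=\varphi(x)\,\Phi\,x^{-1}$ defines an action of $\pi$ on these maps. In terms of $\theta$,
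$$
(x*\theta)(z)=\rho(\varphi x)\,\theta(x^{-1}z)+(\text{a term independent of }\theta).
$$
The subgroup $\La$ acts trivially, so $\Gamma$ acts. Choose a smooth compactly supported function $\chi$ on $P$ with $\sum_{x\in\Gamma}\chi(x^{-1}z)=1$. Then $\theta(z)=\sum_{x\in\Gamma}\chi(x^{-1}z)\,(x*0)(z)$ is a fixed point. The corresponding map is $\varphi$-equivariant and descends to $Y$. The last assertion is clear.
\end{pf}

Call $\varphi$ {\em positive} if this diffeomorphism preserves the orientation. Since $Y$ is aspherical, every self-homotopy equivalence is homotopic to one of these diffeomorphisms. Hence $G(Y)$ is the image of the group of positive automorphisms.

\begin{lemma}\label{admissible}
An element of $\GL(\La)$ is the restriction of a positive automorphism if and only if it is admissible. In particular $\A$ is a group.
\end{lemma}

\begin{pf}
Both conditions are unchanged if $A$ is multiplied by an element of $\mu$. Consider pairs $(\psi,\mathbf A)$, where $\psi$ is a diffeomorphism of $B$ of degree $\e$ with $\psi(D_i)=D_{\tau(i)}$, and $\mathbf A$ is an automorphism of the local system covering $\psi$. Over $D_i$ the map $\mathbf A$ is given by $\xi_iA$, where $\xi_i\in\mu$ and $A$ is a fixed element normalizing $\mu$.

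Conversely, all data $A,\tau,\xi_i$ come from a pair with $\e=\det A$. Indeed $A\z A^{-1}=\z^{\det A}$. So $A$ extends to an automorphism of the local system covering the identity if $\det A=1$, and covering a reflection of $B$ which inverts $\rho$ if $\det A=-1$. Braiding the discs inside $D$ then produces any $\tau$. Dragging a single disc along $a$ multiplies the corresponding $\xi_i$ by $\z^{\pm1}$.

A pair defines a fibrewise linear diffeomorphism of $Y^\circ$. The fibrewise affine diffeomorphisms with the same pair arise by composing with translations by sections. On the groups $\pi_1(p^{-1}\partial D_i)=\Z q_i\oplus\La$ such a map acts by
$$
\la\mapsto\xi_iA\la,\qquad q_i\mapsto\e q_{\tau(i)}+\la_i ,
$$
where $\e\la_i\in\La$ is the class of the section over $\partial D_{\tau(i)}$. Homotopy classes of sections form the twisted cohomology group $H^1(B^\circ;\La)$, and there is an exact sequence
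$$
H^1(B^\circ;\La)\to H^1(\partial B^\circ;\La)=\La^n
\xrightarrow{\ \Sigma\ } H^2(B^\circ,\partial B^\circ;\La)=\La/(1-\z)\La .
$$
So the tuples $(\la_i)$ which occur are exactly those with sum in $(1-\z)\La$.

The kernel of $\Z q_i\oplus\La\to\pi_1(p^{-1}D_i)$ consists of the integral points on the line through $q_i-v_i$. Our map permutes these kernels if and only if
$$
\e q_{\tau(i)}+\la_i-\xi_iAv_i=\e\,(q_{\tau(i)}-v_{\tau(i)})\quad\text{for all }i .
$$
For $\e=\det A$ this is the formula for $\la_i$ in (\ref{adm}).

Thus an admissible $A$ gives a diffeomorphism of $Y^\circ$ permuting the kernels. It induces an automorphism of $\pi$, which is positive because $\e=\det A$. Conversely, let a positive automorphism be given. After an isotopy we may assume that the map $\psi$ of Lemma \ref{rigid} permutes the discs $D_i$. The resulting diffeomorphism of $Y$ restricts to a map of the kind just considered and permutes the kernels. So (\ref{adm}) holds.
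\end{pf}

\begin{lemma}\label{autos}
Let $h\ge1$. The following substitutions define positive automorphisms of $\pi$ which are the identity on $\La$ and on all generators not mentioned:
\begin{enumerate}
\item[(i)] the automorphisms of $\langle a_1,b_1,\dots,a_h,b_h\rangle$ induced by diffeomorphisms of $B_1$ which fix the boundary pointwise;
\item[(ii)] $b_1\mapsto b_1\la$, for $\la\in\La$;
\item[(iii)] $q_n\mapsto cq_nc^{-1}$, \ $a_1\mapsto ca_1c^{-1}$, \ $b_1\mapsto b_1c^{-1}$, where $c=q_na_1$;
\item[(iv)] for $d>1$: \ $a_h\mapsto a_hc^{-1}$, \ $b_h\mapsto cb_hc^{-1}$, \ $a\mapsto ca$, where $c=b_h^{-1}aba^{-1}$;
\item[(v)] for $d>1$: \ $a_h\mapsto xa_hx^{-1}$, \ $b_h\mapsto xb_hx^{-1}$, \ $a\mapsto cac^{-1}$, \ $b\mapsto bc^{-1}$, where $c=[a_h,b_h]$ and $x=ca$.
\end{enumerate}
\end{lemma}

\begin{pf}
Substitution (ii) respects the relations and induces the identity on $\Gamma$. We read the others in the free group on $q_i,a_j,b_j,a,b$. They fix the long word in (\ref{pres}). This is clear for (i). For (iii), (iv), (v) respectively, each factor on the right of
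\begin{align*}
q_n[a_1,b_1]&=c\cdot(b_1a_1^{-1}b_1^{-1}),\\
[a_h,b_h][a,b]&=(a_hb_ha_h^{-1})\cdot c\cdot b^{-1},\\
[a_h,b_h][a,b]&=x\cdot(ba^{-1}b^{-1})
\end{align*}
is fixed. As $c$, respectively $x$, lies in the image, the substitutions are surjective, hence automorphisms of the free group. They preserve $\rho$ and conjugate each $q_i$ by an element of $\ker\rho$. So they send each relator in (\ref{pres}) to a conjugate of itself and descend to automorphisms of $\pi$. Since they fix the long word, they preserve the orientation of the base.
\end{pf}

Geometrically, (iii) and (iv) come from Dehn twists, and (v) drags the last handle of $B_1$ along $a$. Replacing $(q_i,q_{i+1})$ by $(q_{i+1},\,q_{i+1}^{-1}q_iq_{i+1})$ gives a presentation of the same form with $v_i$ and $v_{i+1}$ interchanged. So any of the Seifert invariants may play the role of $v_n$ in (iii).

\heading{Affine representations and the action on homology}%
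Let $\omega$ be the intersection form on $\La$, extended to $V$. Let $\pi'=\ker\rho$ be the centralizer of $\La$ in $\pi$. For $x\in\pi'$ and $\la\in\La$, the commuting pair $(x,\la)$ defines a map from a torus to $Y$, and so a class $T(x,\la)\in\Hb(Y)$. It is additive in both variables, and $T(\la,\la')=\omega(\la,\la')f$.

Over $B_1$ the fibration is a product. The tori over loops in $B_1$ therefore give a map from $M=H\otimes\La$ to $\Hb(Y)$, with
$$
(\gamma\otimes\la)\cdot(\gamma'\otimes\la')=-(\gamma\cdot\gamma')\,\omega(\la,\la'),
\qquad f\cdot(\gamma\otimes\la)=0 .
$$
This form on $M$ is unimodular. Hence $M$ embeds as an orthogonal direct summand, and its complement $N$ contains $f$.

From (\ref{pres}) and $b_2=2b_1-2$ we obtain the following table.
$$
\begin{array}{l|ccc}
 & b_1 & b_2 & \operatorname{rk}N\\ \hline
d=1,\ v\ne0 & 2g+1 & 4h & 0\\
d=1,\ v=0 & 2g+2 & 4h+2 & 2\\
d>1 & 2g & 4h+2 & 2
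\end{array}
$$
As the signature is zero, $h=p_g$ in all cases.

\begin{thm}\label{odd}
If $b_1$ is odd, then $G(Y)=\bigcup_{A\in\A}O_A$.
\end{thm}

\begin{pf}
Here $\pi'=\pi$ and $f=0$. So $T(x,\la)=0$ whenever a power of $x$ lies in $\La$, and $T$ factors through $H_1(B)\otimes\La=M$. A positive automorphism $\varphi$ with restriction $A$ sends $T(x,\la)$ to $T(\varphi x,A\la)$. It therefore acts as $S\otimes A$, where $S$ is its action on $H_1(B)$, and $S$ multiplies the intersection form by $\det A$. By Lemma \ref{admissible} exactly the admissible $A$ occur. Lemma \ref{autos}(i) gives all of $O_{\id}=\Sp(H)\otimes\id$.
\end{pf}

Until the end of the proof of Theorem \ref{even} we assume that $b_1$ is even. Let $\Rep$ be the set of affine actions $\alpha$ of $\pi$ on $V$ in which each $\la\in\La$ acts as the translation by $\la$. The linear part of such an action is necessarily $\rho$. So $\pi'$ acts by translations, which we regard as vectors. The values of $\alpha$ on the $a_j,b_j$ define an element
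$$
t(\alpha)\in\Hom(H,V).
$$

\begin{lemma}\label{reps}
The map $t$ induces a bijection from $\Rep$, taken modulo conjugation by translations, onto $\Hom(H,V)$. For every $\alpha\in\Rep$,
$$
\alpha(\pi')=\La'+\Z[\z]\cdot t(\alpha)(H).
$$
\end{lemma}

\begin{pf}
The first relations in (\ref{pres}) force $\alpha(q_i)=v_i$. If $d=1$, the long relation becomes $v=0$, which holds because $b_1$ is even. If $d>1$, it becomes $v+(\z-1)\alpha(b)=0$, that is, $\alpha(b)=w$. There are no other conditions. So the values on the $a_j,b_j$ are arbitrary, and $\alpha(a)$ is any affine map with linear part $\z$. For $d>1$ any two such maps are conjugate by a translation, and they have order $d$. This gives the first claim. The second follows because $\pi'$ is generated by $a^d$, by $\La$, and by the conjugates of the other generators under powers of $a$.
\end{pf}

We identify $\Hom(H,V)$ with $M\otimes\R=H\otimes V$ by the rule
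$$
t\cdot(\gamma\otimes\la)=\omega(t(\gamma),\la).
$$
This identification is the tensor product of an isomorphism $H^*\cong H$ with $\id_V$. So it commutes with $\End(V)$ and takes $\Hom(H,\La')$ to $H\otimes\La'$.

For $\alpha\in\Rep$, a partition of unity yields a smooth $\alpha$-equivariant map $F$ from the universal cover of $Y$ to $V$. Any two such maps are equivariantly homotopic. Regard $\omega$ as a constant $2$-form on $V$. Then $F^*\omega$ descends to a closed form on $Y$, whose class $s_\alpha\in H^2(Y;\R)$ depends only on $\alpha$. Fix $\alpha_0$ with $t(\alpha_0)=0$ and put $s=s_{\alpha_0}$.

\begin{lemma}\label{classes}
The classes $f,s$ form a hyperbolic basis of $N\otimes\R$, and $s_\alpha=E_{t(\alpha)}(s)$ for all $\alpha\in\Rep$.
\end{lemma}

\begin{pf}
Since $\omega\wedge\omega=0$ we have $s_\alpha^2=0$. On the universal cover of the torus defined by $(x,\la)$, the map $F$ is equivariantly homotopic to the linear map with periods $\alpha(x)$ and $\la$. Hence $s_\alpha\cdot T(x,\la)=\omega(\alpha(x),\la)$. This shows that $s_\alpha\cdot f=1$ and that the component of $s_\alpha$ in $M\otimes\R$ is $t(\alpha)$. The first claim is the case $\alpha=\alpha_0$. For the second, note that $E_t(s)=s+t-\frac12(t\cdot t)f$ is the only isotropic class which has product one with $f$ and component $t$.
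\end{pf}

We need generators for the unitary group. Looijenga \cite{loo} determined the image of the Prym representation for unramified cyclic covers of every degree. For our three values of $d$ the Euclidean algorithm is enough.

\begin{lemma}\label{unitary}
Let $d\ge3$ and $h\ge1$. Then $O_{\id}$ is generated by $\Sp(H)\otimes\id$ and the map $\delta$ which is multiplication by $\z$ on $\langle a_h,b_h\rangle\otimes\La$ and the identity on the orthogonal complement.
\end{lemma}

\begin{pf}
The ring $R=\Z[\z]$ is Euclidean, its units are $\pm\mu$, and it is spanned additively by $\mu$. Identify $\La$ with $R$. Then $\omega(y,y')$ is a constant multiple of $\operatorname{Im}(\bar yy')$. So $O_{\id}$ is the unitary group of the skew-Hermitian form on $H\otimes R$ which extends the form on $H$. Let $U$ be the subgroup generated by the given elements, and let $L$ be the $R$-span of the $a_j$.

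The stabilizer of $L$ in $O_{\id}$ is the semidirect product of $\GL_h(R)$ with the additive group of Hermitian matrices over $R$. The group $U$ contains $\GL_h(\Z)$, the integral symmetric matrices, and the diagonal subgroup of $\GL_h(R)$. Conjugating by diagonal matrices and taking products, we obtain all elementary matrices, hence $\GL_h(R)$, and all Hermitian matrices. So $U$ contains the stabilizer of $L$.

It remains to move an arbitrary isotropic direct summand $L'$ of rank $h$ to $L$ by an element of $U$. Let $x=\sum(y_ja_j+y'_jb_j)$ be a primitive vector of $L'$. Using $\GL_h(R)$ we arrange $y'_j=0$ for $j\ge2$. As $x$ is isotropic, $\bar y_1y'_1$ is then real. So $y_1$ and $y'_1$ generate a cyclic additive group, and the copy of $\SL_2(\Z)$ acting on $\langle a_1,b_1\rangle$ makes $y'_1=0$. Now $x$ is a primitive vector of $L$, and $\GL_h(R)$ moves it to $a_1$. After this $L'=Ra_1\oplus L''$, where $L''$ lies in the span of the $a_j,b_j$ with $j\ge2$. We conclude by induction on $h$.
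\end{pf}

\begin{thm}\label{even}
If $b_1$ is even, then
$$
G(Y)=\{E_t\circ(\det A\cdot\id_N\oplus\,u)\mid t\in H\otimes\La',\ A\in\A,\ u\in O_A\}.
$$
\end{thm}

\begin{pf}
Let $\Phi$ be an orientation preserving diffeomorphism inducing $\varphi$. Put $A=\varphi|_\La$ and $\e=\det A$. For $\alpha\in\Rep$ define $\alpha^\varphi\in\Rep$ by
$$
\alpha^\varphi(x)=A^{-1}\circ\alpha(\varphi x)\circ A .
$$
If $F$ is equivariant for $\alpha$, and $\tilde\Phi$ is the $\varphi$-equivariant lift of $\Phi$, then $A^{-1}F\tilde\Phi$ is equivariant for $\alpha^\varphi$. Hence
$$
\Phi^*s_\alpha=\e\,s_{\alpha^\varphi},\qquad\Phi^*f=\e f .
$$
Like every real isometry fixing $f$, the map $\e\Phi^*$ can be written uniquely as $E_{t_0}\circ(\id_N\oplus\,u)$, with $t_0\in M\otimes\R$ and $u\in O(M\otimes\R)$. Here $u$ is the map induced on $f^\perp/(f^\perp\cap\Q f)\cong M$, so it is integral. By Lemma \ref{classes},
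\begin{equation}\label{affine}
t(\alpha^\varphi)=t_0+u\,t(\alpha)\qquad\text{for all }\alpha\in\Rep .
\end{equation}

{\it The linear part.} The set $\Rep$ is an affine space over the space of cocycles $\Gamma\to V$, and conjugation by a translation adds a coboundary. So by Lemma \ref{reps}, evaluation on the $a_j,b_j$ is an isomorphism $H^1(\Gamma;V)\cong\Hom(H,V)$. It commutes with every $\xi\in\End(V)$ that commutes with $\z$. By (\ref{affine}), $u$ corresponds to the map $c\mapsto A^{-1}\circ c\circ\varphi$ on cocycles. For all such $\xi$ we therefore have
$$
u\circ(\id\otimes\,\xi)=(\id\otimes\,A^{-1}\xi A)\circ u .
$$
For $d\ge3$ this gives $u\z=\z^\e u$. For $d\le2$ it holds for all $\xi\in\End(V)$, so $u=S\otimes A^{-1}$ for some $S$. Since $u$ is an integral isometry, $S$ lies in $\GL(H)$ and multiplies the form by $\e$. In both cases $u$ and $\e u$ lie in $O_{A^{-1}}$.

{\it The translation part.} We have $\varphi(\pi')=\pi'$ and $t(\alpha_0^\varphi)=t_0$. Lemma \ref{reps}, applied to $\alpha_0$ and to $\alpha_0^\varphi$, gives
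$$
A^{-1}\La'=\alpha_0^\varphi(\pi')=\La'+\Z[\z]\cdot t_0(H).
$$
The lattices $A^{-1}\La'$ and $\La'$ have the same covolume, so they are equal. Hence $t_0\in H\otimes\La'$. By Lemma \ref{admissible} we have $A^{-1}\in\A$. So $\Phi^*=E_{t_0}\circ(\e\id_N\oplus\,\e u)$ belongs to the set in the statement.

{\it Realization.} By Lemma \ref{admissible} and the above, for each $A\in\A$ the group $G(Y)$ contains some element $E_t\circ(\det A\cdot\id_N\oplus\,u)$ with $t\in H\otimes\La'$ and $u\in O_A$. It therefore suffices to realize $\id_N\oplus\,O_{\id}$ and the $E_t$ with $t\in H\otimes\La'$. We may assume $h\ge1$.

The automorphisms of Lemma \ref{autos} have $A=\id$, so $t(\alpha^\varphi)$ is given by the values $\alpha(\varphi a_j)$, $\alpha(\varphi b_j)$. Those of type (i) act on $t=t(\alpha)$ linearly and give all of $\Sp(H)\otimes\id$. The others change only the following values:
$$
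\begin{array}{rl}
\text{(ii)}& t(b_1)\mapsto t(b_1)+\la,\\
\text{(iii)}& t(b_1)\mapsto t(b_1)-t(a_1)-v_n,\\
\text{(iv)}& t(a_h)\mapsto t(a_h)+t(b_h)-\z w,\\
\text{(v)}& (t(a_h),t(b_h))\mapsto(\z\,t(a_h),\z\,t(b_h)).
\end{array}
$$
By (\ref{affine}) we can read off $t_0$ and $u$ from this list. Type (v) has $t_0=0$ and $u=\delta$. So by Lemma \ref{unitary}, or by type (i) alone if $d\le2$, the group $G(Y)$ contains $\id_N\oplus\,O_{\id}$.

The linear parts of (ii)--(iv) lie in $\Sp(H)\otimes\id$ and can now be cancelled. Recall that $v_n$ may be replaced by any $v_i$. Thus for each $y\in\La\cup\{v_1,\dots,v_n,\z w\}$ there is a primitive $\gamma\in H$ with $E_{\gamma\otimes y}\in G(Y)$. The set of $t$ with $E_t\in G(Y)$ is an additive group. It is invariant under $O_{\id}$, since conjugation by $\id_N\oplus\,u$ takes $E_t$ to $E_{ut}$. Now $O_{\id}$ contains $\id\otimes\,\z$, and $\Sp(H)$ is transitive on primitive vectors. So this additive group contains $H\otimes\La'$.
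\end{pf}

\begin{cor}\label{index}
Let $Y$ be a minimal elliptic surface of non-negative Kodaira dimension with $e(Y)=0$. Then $G(Y)$ has finite index in the stabilizer of $\{\pm k\}$ if and only if $b_2\le2$, or $b_2=6$ and $d\le2$.
\end{cor}

\begin{pf}
For a torus $b_2=6$, $d=1$, and the index is finite. If $h=0$, then $b_2\le2$ and $O(Y)$ is finite. In the remaining cases either $b_1$ is odd, $k=0$ and $\Hb(Y)=M$, or $b_1$ is even and $k$ is a non-zero multiple of $f$. In the latter case the stabilizer of $f$ is an extension of $O(M)$ by a lattice of Eichler transformations, in which $H\otimes\La'$ has finite index. So in both cases the question is whether $\bigcup_{A\in\A}O_A$ has finite index in $O(M)$.

By Borel's density theorem, the Zariski closure of a subgroup of finite index has the dimension $2h(4h-1)$ of $O(2h,2h)$. That of our group has dimension at most $h(2h+1)+3$ if $d\le2$, and at most $4h^2$ if $d\ge3$. This leaves only $h=1$ and $d\le2$. Then $\SL(H)\times\SL(\La)$ has image of finite index in $O(M)$, and we must decide whether $\A$ has finite index in $\GL(\La)$.

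If $b_1$ is odd, so that $b_2=4$, it has not: admissible elements send the non-zero vector $v$ to $\pm v$. If $b_1$ is even, so that $b_2=6$, it has: every $A\in\SL(\La)$ with $(A-\id)v_i\in2\La$ for all $i$ is admissible.
\end{pf}

\begin{cor}\label{example}
For all $g\ge0$ and $m\ge3$ there is a projective minimal elliptic surface of Kodaira dimension one over a curve of genus $g$ for which $\A$ is the principal congruence subgroup of level $m$ in $\SL(\La)$. All its orientation preserving diffeomorphisms fix $k$. For $g=0$ they all act trivially on $\Hb$.
\end{cor}

\begin{pf}
Let $\la_1,\la_2$ be a basis of $\La$ and $K=\frac1m\La/\La$. Let $C\to B$ be a Galois cover with group $K$, with local monodromy $\la_1/m$ at $m$ branch points and $\la_2/m$ at $2m$ further ones. Put $Y=(C\times V/\La)/K$, where $K$ acts by translations on the elliptic curve $V/\La$. Then $d=1$ and $v=0$. Up to a common sign, the non-zero classes of the $v_i$ modulo $\La$ are the local monodromies.

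If $A$ is admissible, then $(\det A)A$ permutes these classes. They occur with different frequencies, so it fixes them, and $(\det A)A\equiv\id$ modulo $m$. Taking determinants gives $\det A=1$, so $A\equiv\id$ modulo $m$. Conversely every such $A$ is admissible. The remaining claims follow from Theorem \ref{even}.
\end{pf}

\heading{Blow-ups and the proof of the main theorem}%
Let $X$ be the blow-up of a surface $Y$ in $r$ points. As only the diffeomorphism type matters, we may take the points to be distinct. Let $\eta_1,\dots,\eta_r$ be the exceptional classes. Their span has isometry group $W_r$ and orthogonal complement $\Hb(Y)$.

\begin{lemma}\label{lower}
$G(X)$ contains $G(Y)\times W_r$.
\end{lemma}

\begin{pf}
An orientation preserving diffeomorphism of $Y$ is isotopic to one which is the identity on a ball containing the $r$ points. It then lifts to $X$. The classes $\eta_i$ and $\eta_i-\eta_j$ are represented by embedded spheres of square $-1$ and $-2$. The reflections in them are induced by diffeomorphisms \cite{fm1}, and they generate $W_r$.
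\end{pf}

For positive Euler number we use three known results.

\begin{thm}[\cite{lo}]\label{loenne}
Let $Y$ be a minimal elliptic surface of non-negative Kodaira dimension with $e(Y)>0$. Then $G(Y)=O'_k\cdot\{\sigma_*,\id\}$ if $p_g>0$, and $G(Y)=O_k\cdot\{\pm\id\}$ if $p_g=0$.
\end{thm}

\begin{thm}[\cite{b,fm2}]\label{brussee}
Let $X$ be a blow-up of a minimal K\"ahler surface $Y$ of non-negative Kodaira dimension. Then every orientation preserving diffeomorphism of $X$ preserves the canonical class $k$ of $Y$ up to sign, and it permutes the classes $\pm\eta_i$.
\end{thm}

\begin{thm}[\cite{w,b,t}]\label{sw}
Let $X$ be a K\"ahler surface with $p_g>0$. Its canonical Spin$^c$ structure has Seiberg--Witten invariant $\pm1$. Every other Spin$^c$ structure with the same Chern class modulo torsion has invariant zero.
\end{thm}

\begin{pf}[Proof of the Main Theorem]
The values of $G(Y)$ are given by Theorems \ref{odd}, \ref{even} and \ref{loenne}, except for tori. On a torus every self-homotopy equivalence is homotopic to a linear diffeomorphism, which settles that case. By Lemma \ref{lower} it remains to show that $G(X)\subset G(Y)\times W_r$, and to prove the statement on homotopy equivalences.

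Let $e(Y)=0$, and let $\Phi$ be an orientation preserving self-homotopy equivalence of $X$. Since $Y$ is aspherical, the blow-down $X\to Y$ is the classifying map of the universal cover. By Hopf's exact sequence, the span of the $\eta_i$ is the image of $\pi_2(X)$ in $\Hb(X)$. So $\Phi$ preserves this span and its orthogonal complement. On the span it acts by an element of $W_r$. On the quotient $\Hb(Y)$ it acts through the induced automorphism of $\pi_1(Y)$. This automorphism preserves the fundamental class of $Y$, because $X\to Y$ has degree one. By Lemma \ref{rigid}, or by linearity for a torus, it is induced by an orientation preserving diffeomorphism of $Y$. Hence $\Phi_*\in G(Y)\times W_r$.

Now let $e(Y)>0$, so that $X$ is K\"ahler, and let $\Phi$ be an orientation preserving diffeomorphism of $X$. By Theorem \ref{brussee} it acts as a pair $(u,u')\in O(Y)\times W_r$ with $uk=\pm k$. If $p_g=0$, then $u\in G(Y)$ by Theorem \ref{loenne}.

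If $p_g>0$, we use the homology orientation as in \cite{d,eo,lo}. By Lemma \ref{lower} we may compose $\Phi$ with diffeomorphisms inducing $\sigma_*$ or elements of $W_r$, and so assume $uk=k$ and $u'=\id$. Then $\Phi$ fixes the canonical class $k+\sum\eta_i$ of $X$ modulo torsion. By Theorem \ref{sw} it fixes the canonical Spin$^c$ structure. The invariant of this structure is non-zero, and it changes sign with the orientation of $H^1(X;\R)\oplus H^{2,+}(X;\R)$. So $\Phi$ preserves that orientation.

It also preserves the orientation of $H^1(X;\R)$. Indeed, if $k=0$, then $Y$ is a $K3$ surface and $H^1=0$. Otherwise $k$ is a non-zero multiple of $f$, so $\Phi$ fixes $f$. Moreover $H^1(X;\R)$ is pulled back from the base curve, so the cup product $H^1\times H^1\to\R f$ is a symplectic form, and $\Phi$ preserves it.

Thus $\Phi$ preserves the orientation of $H^{2,+}$, and $u\in O'_k\subset G(Y)$.
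\end{pf}

We close with negative Kodaira dimension. An elliptic surface of this kind is rational, or ruled over an elliptic curve, or a blown-up Hopf surface. Whenever $b_2(Y)=0$, as for Hopf surfaces, Lemma \ref{lower} gives $G(X)=W_r=O(X)$. The other two cases are contained in the following known result.

\begin{thm}[\cite{wall,fm1,fm2,ll,s}]
For a rational surface with $b_2\le10$ one has $G(X)=O(X)$. For the plane blown up in $r\ge10$ points, with $\ell$ the class of a line, $G(X)$ is generated by $-\id$ and the reflections in $\ell-\eta_1-\eta_2-\eta_3$, in the $\eta_i-\eta_{i+1}$ and in $\eta_r$. For an irrational ruled surface, $G(X)$ consists of the isometries which preserve the class of the ruling up to sign.
\end{thm}

Every surface of Kodaira dimension zero or one is deformation equivalent to an elliptic surface. So $G(X)$ is now known for all compact complex surfaces whose minimal model is neither of general type nor of class VII with $b_2>0$. The recent preprint \cite{o} gives a proof that minimal surfaces of the latter kind contain a global spherical shell. Granting this, they are diffeomorphic to blown-up Hopf surfaces \cite{k}, so that $G(X)=O(X)$, and only surfaces of general type remain.

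\begin{thebibliography}{Z/V/C}

\bibitem[BPV]{bpv} Barth, W., Peters, C., Van de Ven, A.: {\sl Compact Complex Surfaces}, Springer, Berlin (1984)
\bibitem[B]{b} Brussee, R.: {\sl The canonical class and the $C^\infty$ properties of K\"ahler surfaces}, New York J. Math. 2 (1996), 103--146
\bibitem[C/R]{cr} Conner, P., Raymond, F.: {\sl Deforming homotopy equivalences to homeomorphisms in aspherical manifolds}, Bull. AMS 83 (1977), 36--85
\bibitem[D]{d} Donaldson, S.: {\sl Polynomial invariants for smooth four-manifolds}, Topology 29 (1990), 257--315
\bibitem[E/O]{eo} Ebeling, W., Okonek, C.: {\sl On the diffeomorphism groups of certain algebraic surfaces}, Enseign. Math. 37 (1991), 249--262
\bibitem[Fa/L]{fl} Farb, B., Looijenga, E.: {\sl The smooth Mordell--Weil group and mapping class groups of elliptic surfaces}, arXiv:2403.15960
\bibitem[F]{f} Freedman, M.: {\sl The topology of four-dimensional manifolds}, J. Diff. Geom. 17 (1982), 357--454
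\bibitem[F/M1]{fm1} Friedman, R., Morgan, J.: {\sl On the diffeomorphism types of certain algebraic surfaces I}, J. Diff. Geom. 27 (1988), 297--369
\bibitem[F/M2]{fm2} Friedman, R., Morgan, J.: {\sl Algebraic surfaces and Seiberg--Witten invariants}, J. Algebraic Geom. 6 (1997), 445--479
\bibitem[F/M]{fm} Friedman, R., Morgan, J.: {\sl Smooth Four-Manifolds and Complex Surfaces}, Springer, Berlin (1994)
\bibitem[K]{k} Kato, Ma.: {\sl Compact complex manifolds containing ``global'' spherical shells I}, Proc. Int. Symp. Algebraic Geometry (Kyoto 1977), Kinokuniya, Tokyo (1978), 45--84
\bibitem[L/L]{ll} Li, B.-H., Li, T.-J.: {\sl Symplectic genus, minimal genus and diffeomorphisms}, Asian J. Math. 6 (2002), 123--144
\bibitem[L\"o]{lo} L\"onne, M.: {\sl On the diffeomorphism groups of elliptic surfaces}, Math. Ann. 310 (1998), 103--117; alg-geom/9507007
\bibitem[Loo]{loo} Looijenga, E.: {\sl Prym representations of mapping class groups}, Geom. Dedicata 64 (1997), 69--83
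\bibitem[N]{n} Nakashima, R.: {\sl Minimal genus problem for $T^2$-bundles over surfaces}, arXiv:1902.05240
\bibitem[O]{o} OpenAI: {\sl Global spherical shells on minimal surfaces of class VII}, preprint (2026), github.com/openai/math
\bibitem[S]{s} Shevchishin, V.: {\sl Secondary Stiefel--Whitney class and diffeomorphisms of rational and ruled symplectic 4-manifolds}, arXiv:0904.0283
\bibitem[T]{t} Taubes, C.: {\sl More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Letters 2 (1995), 9--13
\bibitem[U]{ue} Ue, M.: {\sl Geometric 4-manifolds in the sense of Thurston and Seifert 4-manifolds I, II}, J. Math. Soc. Japan 42 (1990) and 43 (1991)
\bibitem[Wa]{wall} Wall, C.T.C.: {\sl Diffeomorphisms of 4-manifolds}, J. LMS 39 (1964), 131--140
\bibitem[W]{w} Witten, E.: {\sl Monopoles and four-manifolds}, Math. Res. Letters 1 (1994), 769--796
\bibitem[Z/V/C]{zvc} Zieschang, H., Vogt, E., Coldewey, H.-D.: {\sl Surfaces and Planar Discontinuous Groups}, LNM 835, Springer, Berlin (1980)

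\end{thebibliography}
\end{document}
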